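\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\G}{\mathrm G_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bA}{\mathbf A}
\newcommand{\bb}{\mathbf b}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\gp}{\mathfrak p}
\newcommand{\tf}{\widetilde\varphi}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
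\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{Dancing polygons, balanced rolling and friezes of type $\G$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bor and Hern\'andez Lamoneda matched dancing pairs of closed planar $n$-gons with generic pairs $(\Gamma,q)$, where $q$ is a unit quaternion and $\Gamma$ is a spherical $n$-gon along which a ball 3 times smaller rolls with trivial lifted monodromy. We show that each $\G$-congruence class of dancing pairs is represented by exactly one \emph{balanced} spherical polygon, up to rotation (if $6\mid n$, classes whose closures meet are identified). This gives a homeomorphism of moduli spaces which involves neither $q$ nor genericity. For $n$ prime to 6 the moduli space is also the space of tame friezes of type $\G$ and width $n-7$. Tame friezes of every width come from periodic sequences of null octonions, which answers a question of Morier-Genoud. Finally, we classify the spherical polygons up to deformation. There are $1,1,2,5$ classes for $n=6,7,8,9$; for $n\geq10$ there are 6 classes if $3\mid n$ and 3 otherwise.
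\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Three kinds of objects appear in this article: (1) dancing pairs of polygons in the projective plane, (2) frieze patterns of type $\G$, and (3) spherical polygons with trivial lifted rolling monodromy. The main theorem of Bor and Hern\'andez Lamoneda \cite[Theorem 3]{BHL} is a bijection between objects of kind (1) and generic pairs made of an object of kind (3) and a unit quaternion. It leaves open what either side looks like, and what remains after dividing by the symmetry group $\G$. We answer these questions in Theorems \ref{thm:frieze}--\ref{thm:main}. The common tool is the recurrence $\zeta_{i-1}\zeta_{i+1}=\zeta_i$ in the split octonions.

Several ingredients come from earlier work. The octonionic description of rolling is developed in \cite{BM,BH}. Friezes of types $\mathrm A_2$ and $\mathrm C_2$ were related to polygons in \cite{MOT,MG}, and the use of Gram matrices and the Desnanot--Jacobi identity is taken from \cite{MG}. The coordinates of Theorem \ref{thm:coord} are a concrete instance of those on double Bott--Samelson cells and braid varieties \cite{SW,CGG}, whose relation to $Y$-systems is known \cite{SW,Mi}. Counting real components by crossing walls is the method of \cite{SSVZ,Z}, and lifts to a spin group were used to separate such components in type $\mathrm A$ in \cite{AS}. Balancing is an application of real Kempf--Ness theory \cite{RS,BL}, in the spirit of \cite{KLM}. The new results are the stability of horizontal polygons and their balanced normal form, the octonionic model of the friezes, and the deformation classification for all $n$.

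The results are stated in this section. Section 2 sets up the octonionic recurrence, Section 3 contains the proofs of the theorems, and Appendix A proves a combinatorial lemma. Throughout, $n\geq6$, the vertices of a closed $n$-gon are labelled by $\Z/n$, and spaces of polygons are topologized by their vertices.

\subsection{Dancing pairs and their congruence classes}

Take two closed $n$-gons in $\RP^2$, one with vertices $A_i$ and edges $a_i=A_iA_{i+1}$, the other with edges $b_i$ and vertices $B_i=b_i\cap b_{i+1}$. Following \cite{BHL}, they form a \emph{dancing pair} if, for all $i$, $B_i\in a_i$ and the cross-ratios satisfy
\[
[A_{i+1},B_i,A_i,a_i\cap b_{i+2}]+[A_{i+1},B_{i+1},A_{i+2},a_{i+1}\cap b_i]=0.
\]
The pair is \emph{non-degenerate} if $A_i\notin b_i$, no three consecutive $A_i$ are collinear, and no three consecutive $b_i$ are concurrent. Let $\cD_n$ be the space of non-degenerate dancing pairs.

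Let $V$ be the 7-dimensional space of imaginary split octonions and $Q\subset\mathbb P(V)$ its quadric of null directions. A \emph{horizontal polygon} is a sequence of points $[\zeta_i]\in Q$ with $\zeta_i\zeta_{i+1}=0$, no three consecutive ones being collinear. (Non-degeneracy is thus part of the definition.) The automorphism group $\G$ of the split octonions acts on the space $\cP_n$ of closed horizontal $n$-gons. By \cite{BHL}, $\cD_n$ is an open subset of $\cP_n$; see Proposition \ref{prop:BHL} below.

\begin{definition}
Two elements of $\cP_n$ are \emph{congruent} if they lie in the same $\G$-orbit, and \emph{weakly congruent} if the closures of their orbits in $\cP_n$ meet. The \emph{moduli space} $\cM_n$ is the quotient of $\cD_n$ by weak congruence.
\end{definition}

We shall see that weak congruence is an equivalence relation, and that it can differ from congruence only for $n=12,18,24,\dots$

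\subsection{Friezes}

\begin{definition}[{\cite[\S7.2]{MG}}]
Let $n\geq7$. A \emph{frieze} of type $\G$ and width $n-7$ is an array of real numbers $D_{i,j},E_{i,j}$, indexed by the integers $i,j$ with $3\leq j-i\leq n-3$. The entries equal $1$ when $j-i$ is $3$ or $n-3$, and for $4\leq j-i\leq n-4$ they satisfy
\begin{align}
D_{i,j}D_{i+1,j+1}-D_{i,j+1}D_{i+1,j}&=E_{i,j},\label{eq:f1}\\
E_{i-1,j-1}E_{i,j}-E_{i-1,j}E_{i,j-1}&=D_{i,j}^3.\label{eq:f2}
\end{align}
\end{definition}

We call a frieze \emph{tame} if it is an entrywise limit of friezes without zero entries, and write $\cF_n$ for the space of tame friezes of width $n-7$.

\begin{example}
A frieze of width 1 has a single non-trivial row $\dots,D_{0,4},E_{0,4},D_{1,5},E_{1,5},\dots$ One such row is $1,1,2,9,5,14,3,2$, repeated periodically.
\end{example}

Morier-Genoud asked which configuration spaces are related to these arrays \cite[Open problem 7.4]{MG}. To answer, let $(\zeta,\eta):=-(\zeta\eta+\eta\zeta)\in\R$ be the invariant bilinear form on $V$.

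\begin{definition}
A \emph{chain} is a sequence of non-zero null vectors $\zeta_i\in V$, indexed by an interval of integers, such that
\[
\zeta_i\zeta_{i+1}=0,\qquad \zeta_{i-1}\zeta_{i+1}=\zeta_i.
\]
Its \emph{array} consists of the numbers $D_{i,j}:=(\zeta_i,\zeta_j)$ and the numbers $E_{i,j}$ defined by \eqref{eq:f1}.
\end{definition}

\begin{theorem}\label{thm:frieze}
Let $n\geq7$.
\begin{enumerate}
\item[(a)] The array of an $n$-periodic chain, restricted to $3\leq j-i\leq n-3$, is a frieze. It determines the chain up to $\G$, and every tame frieze of width $n-7$ is obtained in this way.
\item[(b)] If $n$ is prime to $6$, every closed horizontal $n$-gon is represented by exactly one $n$-periodic chain, and the frieze of this chain is tame. This gives a $\G$-equivariant homeomorphism $\cP_n\cong\G\times\cF_n$.
\end{enumerate}
\end{theorem}

\subsection{Spherical polygons, spin and deformations}

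Identify $\R^3$ with $\Im\HH$. As in \cite{BHL}, the vertices of a spherical polygon matter only up to sign. So by a \emph{spherical $n$-gon} $\Gamma$ we mean an $n$-periodic sequence $[\bv_i]\in S^2/\pm1$ with $\det(\bv_{i-1},\bv_i,\bv_{i+1})\neq0$ for all $i$.

Roll a ball of radius $1/3$ along $\Gamma$, without slipping or twisting. An edge of length $\delta$ and unit normal $\bw$ has lifted monodromy $e^{2\delta\bw}=(\bv_{i+1}\bv_i)^2$; see \cite[\S3.4]{BHL}. The successive lifted orientations of the ball are therefore the unit quaternions
\[
q_0=1,\qquad q_{i+1}=(\bv_{i+1}\bv_i)^2q_i.
\]
Let $\cR_n$ be the space of spherical $n$-gons with trivial lifted monodromy, that is, with $q_n=1$.

A \emph{left lift} of $\Gamma$ is a choice of unit representatives $\bv_i$, $i\in\Z$, with $\det(\bv_{i-1},\bv_i,\bv_{i+1})>0$ for all $i$. It need not be $n$-periodic. There are four left lifts, determined by the signs of $\bv_0$ and $\bv_1$. Given one, let $\delta_i\in(0,\pi)$ be the distance from $\bv_i$ to $\bv_{i+1}$ and $\theta_i\in(0,\pi)$ the turning angle at $\bv_i$. Put
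\[
\kappa:=e^{\delta_0\bk/2}e^{\theta_1\bi/2}\,e^{\delta_1\bk/2}e^{\theta_2\bi/2}\cdots e^{\delta_{n-1}\bk/2}e^{\theta_n\bi/2},
\qquad
d_{i,j}:=\bv_i\cdot\bv_j-(\bv_iq_i)\cdot(\bv_jq_j).
\]
The Frenet frames at $\bv_0$ and $\bv_n$ agree up to signs, so $\kappa$ lies in $Q_8=\{\pm1,\pm\bi,\pm\bj,\pm\bk\}$.

\begin{definition}
The \emph{spin} of $\Gamma\in\cR_n$ is the set of values of $\kappa$ on its four left lifts. The polygon $\Gamma$ is \emph{positive} if it has a left lift with $d_{i,j}>0$ and $d_{i,j}d_{i+1,j+1}>d_{i,j+1}d_{i+1,j}$ whenever $3\leq j-i\leq n-3$.
\end{definition}

If $3\mid n$, the spin is one of the five conjugacy classes of $Q_8$. Otherwise it is one of two sets of four elements, one containing $1$ and the other $-1$ (Lemma \ref{lem:spin}). In the latter case exactly one left lift closes up, and the spin records whether its loop of Frenet frames is contractible in $\SO_3$.

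\begin{theorem}\label{thm:comp}
The space $\cR_n$ is a manifold of dimension $2n-3$.
\begin{enumerate}
\item[(a)] The positive polygons form one connected component, whose spin contains $1$. For $n\geq7$, its quotient by rotations is homeomorphic to $\R^{2n-6}$.
\item[(b)] Two non-positive polygons lie in the same component if and only if they have the same spin.
\item[(c)] For $n=6,7$ all polygons are positive. For $n=8,9$ the spins of the non-positive polygons are exactly those not containing $1$. For $n\geq10$ non-positive polygons of every spin exist.
\end{enumerate}
The number of connected components of $\cR_n$ is thus
\[
\begin{array}{c|cccccc}
n&6&7&8&9&\ n\geq10,\ 3\nmid n\ &\ n\geq10,\ 3\mid n\\ \hline
\text{components}&1&1&2&5&3&6
\end{array}
\]
\end{theorem}

This is reminiscent of Little's theorem \cite{Li}, by which closed left-turning curves on $S^2$ fall into three deformation classes.

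\subsection{The main theorem}

The bijection of \cite{BHL} assigns to each dancing pair a spherical polygon $\Gamma\in\cR_n$ and a unit quaternion. Congruent dancing pairs usually have spherical polygons of different shapes. The following condition singles out one shape.

\begin{definition}
A polygon $\Gamma\in\cR_n$ is \emph{balanced} if
\begin{equation}\label{eq:bal}
\sum_{i=0}^{n-1}\bigl(3(\bu\cdot\bv_i)\bv_i-\bu\bigr)q_i=0\qquad\text{for all }\bu\in\R^3.
\end{equation}
We write $\cB_n\subset\cR_n$ for the set of balanced polygons. The \emph{volume} of $\Gamma\in\cR_n$ is
\[
W(\Gamma):=\prod_{i=0}^{n-1}|\det(\bv_{i-1},\bv_i,\bv_{i+1})|.
\]
\end{definition}

\begin{example}\label{ex:oct}
The octant traversed twice is balanced: here $[\bv_{i+3}]=[\bv_i]$ and $q_i=(-1)^i$, so the terms of \eqref{eq:bal} cancel in pairs.
\end{example}

\begin{theorem}[main]\label{thm:main}
Let $n\geq6$.
\begin{enumerate}
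\item[(a)] Among the spherical polygons of the dancing pairs in a weak congruence class there is, up to rotation, exactly one which is balanced. It is also the only one of maximal volume. The resulting map
\[
\cM_n\longrightarrow\cB_n/\SO_3
\]
is a homeomorphism.
\item[(b)] Weak congruence coincides with congruence if $n=6$ or $6\nmid n$. For the remaining $n$, a weak congruence class is a single congruence class unless each of its horizontal polygons has a vertex, or the line of an edge, which recurs every six steps.
\item[(c)] If $n$ is prime to $6$, then $\cM_n\cong\cB_n/\SO_3\cong\cF_n$ and $\cR_n/\SO_3\cong\R^8\times\cF_n$.
\item[(d)] The components of $\cM_n$ correspond bijectively to those of $\cR_n$, listed in Theorem \ref{thm:comp}.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:conj}
For $n=6,7$, any two non-degenerate dancing pairs of closed $n$-gons are congruent. Up to rotation, the only balanced hexagon is the octant traversed twice, and there is only one balanced heptagon.
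\end{cor}

\begin{remark}
The first assertion is Conjecture 1 of \cite{BHL}, but we claim little novelty for it. The points and horizontal lines of $Q$ form Tits' split Cayley hexagon. In that language the case $n=6$ is the classical transitivity on apartments (see \cite{BH,JKSV}), and transitivity on ordered heptagons has also been studied (see \cite{VM} for finite hexagons).
\end{remark}

\begin{remark}
Part (d) classifies dancing pairs up to deformation and congruence together. We do not count the components of $\cD_n$ itself.
\end{remark}

\section{Chains of split octonions}

\subsection{Horizontal polygons}

We use the conventions of \cite[\S2.3]{BHL}. Split octonions are multiplied by the rule
\[
\begin{pmatrix}x&\bA\\ \bb&y\end{pmatrix}
\begin{pmatrix}x'&\bA'\\ \bb'&y'\end{pmatrix}
=\begin{pmatrix}xx'-\bb'\cdot\bA& x\bA'+y'\bA+\bb\times\bb'\\
x'\bb+y\bb'+\bA\times\bA'& yy'-\bb\cdot\bA'\end{pmatrix},
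\]
where $x,y\in\R$ and $\bA,\bb\in\R^3$. This algebra is alternative, with multiplicative norm $N=xy+\bb\cdot\bA$, and its automorphism group $\G$ is connected. The subspace $V$ is given by $y=-x$, and on it
\[
(\zeta,\zeta')=\bb\cdot\bA'+\bb'\cdot\bA-2xx',\qquad \zeta^2=-N(\zeta).
\]
For $\zeta,\eta,\xi\in V$, the expression $(\Im(\zeta\eta),\xi)$ is alternating, and alternativity gives
\begin{equation}\label{eq:alt}
\zeta(\eta\xi)+\eta(\zeta\xi)=-(\zeta,\eta)\xi.
\end{equation}
Orthogonal elements of $V$ anticommute and their product lies in $V$. Also $\zeta\eta=0$ if and only if $\eta\zeta=0$.

For a non-zero null $\zeta\in V$, the annihilator $\zeta^0=\{\eta\in V\mid\zeta\eta=0\}$ is 3-dimensional and contains $\zeta$. It is totally isotropic, because $\zeta\eta=0$ implies $0=(\zeta\eta)\eta=-N(\eta)\zeta$. A \emph{horizontal line} is the projectivization of a 2-dimensional subspace of $V$ on which the product vanishes.

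We identify $\Im\HH\oplus\HH$ with $V$ by
\[
(\bv,x+\bw)\mapsto\begin{pmatrix}x&\bv+\bw\\ \bv-\bw&-x\end{pmatrix},
\]
and write $\bv(\zeta)$ for the first component of $\zeta$. Then $N(\bv,y)=|\bv|^2-|y|^2$. The maps $(\bv,y)\mapsto(a\bv\bar a,\,ay\bar b)$, with $a,b\in S^3$, form a maximal compact subgroup $K\subset\G$.

The next proposition collects what we need from \cite[Theorems 4, 5 and \S3.4]{BHL}. The maps there are given by explicit formulas, continuous in both directions.

\begin{prop}\label{prop:BHL}
\begin{enumerate}
\item[(a)] A non-degenerate dancing pair has unique homogeneous coordinates $\bA_i,\bb_i$ with $\bb_i\cdot\bA_i=1$ and $\bb_{i+1}-\bb_i=\bA_i\times\bA_{i+1}$. The octonions $\left(\begin{smallmatrix}1&\bA_i\\ \bb_i&-1\end{smallmatrix}\right)$ define a horizontal polygon. This identifies $\cD_n$ with the set of polygons in $\cP_n$ having no vertex on the hyperplane $x=0$.
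\item[(b)] The map $([\bv],q)\mapsto[\bv,\bv q]$ identifies $(S^2/\pm1)\times S^3$ with $Q$, and rolling along great circles with moving along horizontal lines. The map $(\Gamma,q)\mapsto([\bv_i,\bv_iq_iq])_i$ identifies $\cR_n\times S^3$ with $\cP_n$.
\end{enumerate}
\end{prop}

In these terms $K$ acts by $([\bv],q)\mapsto([a\bv\bar a],aq\bar b)$, so
\begin{equation}\label{eq:modK}
\cP_n/K=\cR_n/\SO_3.
\end{equation}
For fixed $\Gamma$, the $i$-th vertex lies on $x=0$ when $\Re(\bv_iq_iq)=0$, that is, for $q$ in a great 2-sphere. Hence \emph{every $K$-orbit in $\cP_n$ meets $\cD_n$}.

\subsection{Chains}

The \emph{standard chain} $(e_i)$ is the 6-periodic chain in which $e_0,\dots,e_5$ have $x=0$ and
\[
(\bA,\bb)=(\bi,0),\ (0,\bk),\ (\bj,0),\ (0,\bi),\ (\bk,0),\ (0,\bj).
\]
One has $(e_i,e_j)=1$ if $j-i\equiv3\pmod 6$ and $(e_i,e_j)=0$ otherwise. The corresponding spherical hexagon is the octant traversed twice.

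\begin{lemma}\label{lem:prod}
Let $\zeta\in V$ be null, with $|\bv(\zeta)|=1$. Then $\bv:\zeta^0\to\R^3$ is an isomorphism, and
\[
\alpha\beta=-2\det\bigl(\bv(\alpha),\bv(\zeta),\bv(\beta)\bigr)\,\zeta\qquad\text{for all }\alpha,\beta\in\zeta^0.
\]
In particular, $\alpha\beta\neq0$ if and only if $\alpha,\zeta,\beta$ are independent.
\end{lemma}

\begin{proof}
The statement is $K$-invariant, and $K$ is transitive on such $\zeta$. So take $\zeta=2e_1$; then $\zeta^0$ is spanned by $e_0,e_1,e_2$. Both sides are skew in $\alpha,\beta$ and vanish for $\alpha=\zeta$. For $\alpha=2e_0$, $\beta=2e_2$ both equal $4e_1$.
\end{proof}

It follows that every horizontal polygon is represented by a chain, which is unique once $\zeta_0$ and $\zeta_1$ are chosen, and that every chain represents a horizontal polygon. Finite chains can be extended in both directions. Let $\cC_n$ be the space of chains $(\zeta_i)_{i\in\Z}$ with $[\zeta_{i+n}]=[\zeta_i]$. Then $\cC_n\to\cP_n$ is a principal bundle for the group of rescalings
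\[
T:=\{(\lambda_i)_{i\in\Z}\mid\lambda_i\in\R^*,\ \lambda_{i-1}\lambda_{i+1}=\lambda_i\}\cong(\R^*)^2.
\]
Elements of $T$ satisfy $\lambda_{i+3}=1/\lambda_i$.

By Lemma \ref{lem:prod}, a chain in $\cC_n$ has the form $\zeta_i=-r_i(\bv_i,\bv_iq_iq)$, where $r_i>0$ and $(\bv_i)$ is a left lift. All four left lifts arise in this way. Thus $\kappa$ is a locally constant function on $\cC_n$. Since $D_{i,j}=2r_ir_jd_{i,j}$, a polygon is positive if and only if it has a chain with $D_{i,j},E_{i,j}>0$ for $3\leq j-i\leq n-3$.

A \emph{null triple} is a triple $\alpha,\beta,\gamma$ of pairwise orthogonal null vectors in $V$ with $(\alpha\beta,\gamma)=1$. Examples are $e_0,e_2,e_4$ and $e_1,e_3,e_5$. Baez and Huerta proved that a null triple generates the algebra, and that $\G$ acts freely and transitively on null triples \cite[Theorems 12, 13]{BH}.

\begin{lemma}\label{lem:five}
In every chain, $D_{i,j}=0$ for $|i-j|\leq2$, and $D_{i,i+3}=E_{i,i+3}=1$. Moreover, there are unique $g\in\G$ and $t\in\R$ such that
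\[
(\zeta_0,\zeta_1,\zeta_2,\zeta_3,\zeta_4)=g\,(e_0,e_1,e_2,e_3,e_4+te_3).
\]
\end{lemma}

\begin{proof}
Three consecutive terms lie in one annihilator, so they are pairwise orthogonal. By \eqref{eq:alt},
\[
-(\zeta_0,\zeta_3)\zeta_2=\zeta_0(\zeta_3\zeta_2)+\zeta_3(\zeta_0\zeta_2)=\zeta_3\zeta_1=-\zeta_2.
\]
Shifting indices, $D_{i,i+3}=1$ for all $i$, and then $E_{i,i+3}=1$. In the last statement we must have $t=(\zeta_0,\zeta_4)$. With this value, $\zeta_0,\zeta_2,\zeta_4-t\zeta_3$ is a null triple, hence the image of $e_0,e_2,e_4$ under a unique $g$. Finally, $ge_1=\zeta_0\zeta_2=\zeta_1$ and $ge_3=\zeta_2(\zeta_4-t\zeta_3)=\zeta_3$.
\end{proof}

A \emph{flag} is a point of $Q$ together with a horizontal line through it. A horizontal polygon has flags $\varphi_i=([\zeta_i],[\zeta_i\wedge\zeta_{i+1}])$. Two flags $([\zeta],\ell)$ and $([\eta],\ell')$ are \emph{opposite} if $(\zeta,\eta)\neq0$ and the pairing between the 2-dimensional spaces underlying $\ell$ and $\ell'$ is non-degenerate. So $\varphi_i$ and $\varphi_j$ are opposite exactly when $D_{i,j}E_{i,j}\neq0$. In particular, $\varphi_i$ and $\varphi_{i+3}$ are opposite. The converse is a standard property of generalized hexagons; here is a direct proof.

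\begin{lemma}\label{lem:close}
Any two opposite flags are the flags $\varphi_0,\varphi_3$ of an open horizontal polygon. Its vertices $[\zeta_1],[\zeta_2]$ are unique and depend smoothly on the two flags.
\end{lemma}

\begin{proof}
Let the flags be $([\zeta_0],\ell)$ and $([\zeta_3],[\zeta_3\wedge\zeta_4])$. The vertex $[\zeta_1]$ must be the unique point of $\ell$ orthogonal to $\zeta_3$, and $[\zeta_2]$ must be $[\zeta_1\zeta_3]$. We check that this choice works.

Since the flags are opposite, $(\zeta_1,\zeta_4)\neq0$. As $\zeta_3^0$ is isotropic and contains $\zeta_4$, we get $\zeta_2:=\zeta_1\zeta_3\neq0$. This vector lies in $V$, is null, and annihilates $\zeta_1$ and $\zeta_3$ by alternativity. The vectors $\zeta_1,\zeta_2,\zeta_3$ are independent by Lemma \ref{lem:prod}. The span of $\zeta_1,\zeta_2$ is orthogonal to $\zeta_3$, so it does not contain $\zeta_0$. The span of $\zeta_2,\zeta_3$ is orthogonal to $\zeta_1$, so it does not contain $\zeta_4$.
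\end{proof}

\begin{lemma}\label{lem:cube}
The array of every chain satisfies \eqref{eq:f2}, for all $i,j$.
\end{lemma}

\begin{proof}
For non-zero null $\zeta$, put $\Omega(\zeta):=\alpha\wedge\zeta\wedge\beta$, where $\alpha,\beta\in\zeta^0$ and $\alpha\beta=\zeta$. By Lemma \ref{lem:prod}, $\Omega$ is well defined and continuous, and $\Omega(c\zeta)=c^2\Omega(\zeta)$. We claim that, for the induced form on $\Lambda^3V$,
\begin{equation}\label{eq:Omega}
(\Omega(\zeta),\Omega(\eta))=(\zeta,\eta)^2.
\end{equation}

By continuity we may assume $(\zeta,\eta)\neq0$. The planes $\zeta^0\cap\eta^\perp$ and $\eta^0\cap\zeta^\perp$ are isotropic and lie in the non-degenerate 5-dimensional space $\{\zeta,\eta\}^\perp$. They meet only in $0$, since $\zeta$ and $\eta$ cannot lie in a common annihilator. Their sum is 4-dimensional, hence not totally isotropic. So there are $\alpha$ in the first plane and $\beta$ in the second with $(\alpha,\beta)\neq0$, and the flags $([\zeta],[\zeta\wedge\alpha])$, $([\eta],[\eta\wedge\beta])$ are opposite.

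By Lemma \ref{lem:close} and homogeneity, we may thus assume that $\zeta=\zeta_0$ and $\eta=\zeta_3$ in some chain. By Lemma \ref{lem:five}, the matrix of pairings of $\zeta_{-1},\zeta_0,\zeta_1$ with $\zeta_2,\zeta_3,\zeta_4$ is unitriangular. Both sides of \eqref{eq:Omega} then equal 1, which proves the claim.

In any chain $\Omega(\zeta_i)=\zeta_{i-1}\wedge\zeta_i\wedge\zeta_{i+1}$. So the adjacent $3\times3$ minor of the matrix $D$ centered at $D_{i,j}$ equals $D_{i,j}^2$. By the Desnanot--Jacobi identity, the left side of \eqref{eq:f2} is this minor times $D_{i,j}$.
\end{proof}

\subsection{Global coordinates}

Let $L:=2n-12$. For a chain, define $f_{-1},f_0,\dots,f_L$ by
\[
f_{2j-7}:=D_{0,j},\qquad f_{2j-6}:=E_{0,j},\qquad 3\leq j\leq n-3.
\]
These functions are $\G$-invariant, and $f_{-1}=f_0=1$.

\begin{theorem}\label{thm:coord}
There is a $\G$-equivariant homeomorphism
\[
\cC_n\cong\G\times U_n,\qquad U_n=\{z\in\R^L\mid f_{L-1}(z)f_L(z)\neq0\},
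\]
under which the $f_k$ become polynomials in $z$ with the following properties.
\begin{enumerate}
\item[(a)] For $1\leq k\leq L$, the difference $f_k-z_kf_{k-2}$ depends only on $z_1,\dots,z_{k-1}$.
\item[(b)] For $1\leq k\leq L-2$, the polynomial $f_k$ divides $f_{k-2}f_{k+1}^{\,d}+f_{k+2}f_{k-1}^{\,d}$, where $d=1$ for odd $k$ and $d=3$ for even $k$.
\end{enumerate}
Moreover, $\cP_n$ and $\cR_n$ are manifolds, of dimensions $2n$ and $2n-3$.
\end{theorem}

\section{Proofs}

\subsection{Theorem \ref{thm:coord}}

Define $J,X(t),Y(s)\in\G$ by their effect on null triples:
\begin{align*}
J&:(e_0,e_2,e_4)\mapsto(e_1,e_3,e_5),\\
X(t)&:(e_1,e_3,e_5)\mapsto(e_1+te_0,\ e_3-te_4,\ e_5),\\
Y(s)&:(e_0,e_2,e_4)\mapsto(e_0,\ e_2-se_0,\ e_4).
\end{align*}
The images are null triples because $e_5(e_1+te_0)=e_0$ and $e_0(e_2-se_0)=e_1$. The same two equations show that $X(t)e_0=e_0$ and $Y(s)e_1=e_1$. Also $Je_i=e_{i+1}$. Since null triples generate the algebra, $X(t)$ and $Y(s)$ are polynomial in $t$ and $s$. The product $Y(s)JX(t)$ sends $e_0$ to $e_1$, and $e_1$ to $e_2-se_0+te_1$.

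Given numbers $t_4,s_4,t_5,s_5,\dots$, put $s_3=0$ and
\[
g_2=J^2,\qquad g_j=g_{j-1}Y(s_j)JX(t_{j+1})\quad(j\geq3).
\]
Let $\zeta_0=e_0$, $\zeta_1=e_1$, and $\zeta_j=g_je_0$ for $j\geq2$. Then $\zeta_{j+1}=g_je_1$, and
\begin{equation}\label{eq:rec}
\zeta_{j+1}=g_{j-1}e_2-s_j\zeta_{j-1}+t_{j+1}\zeta_j\qquad(j\geq3).
\end{equation}
The vectors which continue the chain $e_0,e_1$ are exactly those of $e_2+\R e_0+\R e_1$. Hence every chain starting with $e_0,e_1,e_2,e_3,e_4+t_4e_3$ arises from \eqref{eq:rec}, for unique values of the parameters. By \eqref{eq:rec},
\begin{equation}\label{eq:recline}
\zeta_j\wedge\zeta_{j+1}=\zeta_j\wedge g_{j-1}e_2+s_j\,\zeta_{j-1}\wedge\zeta_j.
\end{equation}
Thus $z:=(t_4,s_4,\dots,t_{n-3},s_{n-3})\in\R^L$ parametrizes the possible sequences of flags $\varphi_0,\dots,\varphi_{n-3}$ of such chains. Pairing \eqref{eq:rec} with $\zeta_0$, and \eqref{eq:recline} with $\zeta_0\wedge\zeta_1$, gives (a).

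By Lemma \ref{lem:close}, such a sequence of flags extends to a closed horizontal $n$-gon if and only if $\varphi_{n-3}$ is opposite to $\varphi_n:=\varphi_0$, that is, if and only if $z\in U_n$. The extension is unique. Together with Lemma \ref{lem:five}, this gives an equivariant bijection $\cC_n\cong\G\times U_n$. It is given by rational formulas without poles in both directions, so it is a homeomorphism and $T$ acts smoothly on $\G\times U_n$.

The action of $T$ is free and proper, because it is so on the pairs $(\zeta_0,\zeta_1)$. Hence $\cP_n$ is a manifold of dimension $14+L-2=2n$. The space $\cR_n$ is its quotient by the free action of the subgroup $\{a=1\}\cong S^3$ of $K$.

It remains to prove (b). Extend the chain by $\zeta_{-1}=e_{-1}$. Any three vectors in $\R^2$ satisfy
\[
\det(u_j,u_{j+1})\,u_{j-1}+\det(u_{j-1},u_j)\,u_{j+1}=\det(u_{j-1},u_{j+1})\,u_j.
\]
For $u_j=(D_{0,j},D_{1,j})$ we have $\det(u_j,u_{j+1})=E_{0,j}$, and the first coordinate of the identity gives (b) for $k=2j-7$. For $u_j=(E_{-1,j},E_{0,j})$ we have $\det(u_{j-1},u_j)=D_{0,j}^3$ by Lemma \ref{lem:cube}, and the second coordinate gives (b) for $k=2j-6$. \qed

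\subsection{Theorem \ref{thm:frieze}}\label{ss:frieze}

A chain in $\cC_n$ satisfies $\zeta_{i+n}=m_i\zeta_i$ for some $m\in T$. By Lemma \ref{lem:five},
\begin{equation}\label{eq:twist}
D_{i,i+n-3}=\frac1{m_i},\qquad E_{i,i+n-3}=\frac1{m_im_{i+1}}.
\end{equation}
So the $n$-periodic chains form the subset $\G\times U_n^1$, where $U_n^1:=\{f_{L-1}=f_L=1\}$.

We also note how an array is computed from its $f_k$ and its two boundary rows. Equations \eqref{eq:f1} and \eqref{eq:f2} give
\begin{equation}\label{eq:propagate}
D_{i+1,j+1}=\frac{E_{i,j}+D_{i,j+1}D_{i+1,j}}{D_{i,j}},\qquad
E_{i+1,j+1}=\frac{D_{i+1,j+1}^3+E_{i,j+1}E_{i+1,j}}{E_{i,j}}.
\end{equation}
Taken with $j$ increasing, these express the entries with first index $i+1$ through those with first index $i$, provided the latter are non-zero. Solving instead for $E_{i,j}$ and then for $D_{i,j}$, with $j$ decreasing, moves in the other direction. None of these formulas contains a subtraction.

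\medskip\noindent\textbf{Proof of Part (a).}
The array of a periodic chain is a frieze by Lemmas \ref{lem:five}, \ref{lem:cube} and Equation \eqref{eq:twist}. For such a chain, every $D_{i,j}$ is either zero or equal to an entry of the frieze. We have $t_4=D_{0,4}$. For $j\geq4$, pairing \eqref{eq:rec} with $\zeta_{j-3}$ and $\zeta_{j-4}$ gives
\[
D_{j-3,j+1}=(\zeta_{j-3},g_{j-1}e_2)+t_{j+1},\qquad
D_{j-4,j+1}=(\zeta_{j-4},g_{j-1}e_2)-s_j+t_{j+1}D_{j-4,j}.
\]
By induction, $z$ is a polynomial function of the entries of the frieze. Since $U_n^1$ is closed in $\R^L$, the map from $U_n^1$ to friezes is a homeomorphism onto a closed subset.

Now take a frieze without zero entries. By Theorem \ref{thm:coord}(a), we can solve successively for $z_1,\dots,z_L$ so that the $f_k(z)$ are its entries $D_{0,j},E_{0,j}$. Then $z\in U_n^1$, and by \eqref{eq:propagate} the frieze of $z$ is the given one. The image of $U_n^1$, being closed, therefore contains $\cF_n$.

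\medskip\noindent\textbf{Proof of Part (b).}
Rescaling by $\lambda\in T$ multiplies $m_i$ by $\lambda_{i+n}/\lambda_i$. For $n\equiv\pm1\pmod6$ this ratio is $\lambda_{i\pm2}$. So exactly one rescaling makes a given chain periodic, and $\cP_n\cong\G\times U_n^1$.

The zero set of each $f_k$ is nowhere dense in $\cC_n$, and shifting indices is a homeomorphism of $\cC_n$. Hence each $D_{i,j}$ and $E_{i,j}$ with $3\leq j-i\leq n-3$ has a closed, nowhere dense, $T$-invariant zero set. There are finitely many such sets. So the polygons whose friezes have no zero entry are dense in $\cP_n$, and the image of $U_n^1$ is exactly $\cF_n$. \qed

\begin{remark}
For $n$ prime to 6, the frieze of a dancing pair is given in the coordinates of Proposition \ref{prop:BHL}(a) by
\[
D_{i,j}=x_ix_j(\bb_i\cdot\bA_j+\bb_j\cdot\bA_i-2).
\]
Here $(x_i)$ is the unique nowhere zero $n$-periodic solution of $x_i=-\det(\bA_{i-1},\bA_i,\bA_{i+1})\,x_{i-1}x_{i+1}$. This equation is the upper left entry of $\zeta_i=\zeta_{i-1}\zeta_{i+1}$.
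\end{remark}

\subsection{Theorem \ref{thm:comp}}\label{ss:comp}

The groups $S^3$ and $\G$ are connected. So the components of $\cR_n$ correspond to those of $\cP_n$, and hence to the $T$-orbits of components of $\G\times U_n$. We proceed in four steps.

\medskip\noindent\textbf{Step 1: the components of $U_n$.}
This step follows the method of \cite[\S3]{Z}. To a point of $U_n$ where no $f_k$ vanishes, attach the word $c\in\{0,1\}^L$ defined by
\[
(-1)^{c_k}=\operatorname{sign}(f_{k-2}f_k).
\]
The word determines the signs of all the $f_k$. By Theorem \ref{thm:coord}(a), the set $U(c)$ of points with word $c$ is mapped by $(f_1,\dots,f_L)$ homeomorphically onto an open orthant of $\R^L$.

A \emph{move at $k$}, where $1\leq k\leq L-2$, is allowed when $c_k+c_{k+1}+c_{k+2}$ is odd, and it changes the letters $c_k$ and $c_{k+2}$. The moves are thus
\[
100\leftrightarrow001,\qquad 010\leftrightarrow111.
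\]
In terms of signs, the move at $k$ is allowed when $f_{k-2}f_{k-1}f_{k+1}f_{k+2}<0$, and it reverses the sign of $f_k$ alone. Words related by a sequence of moves are \emph{equivalent}.

\begin{lemma}\label{lem:walls}
Every component of $U_n$ contains some $U(c)$. The sets $U(c)$ and $U(c')$ lie in the same component if and only if $c$ and $c'$ are equivalent.
\end{lemma}

\begin{proof}
The first claim holds because the union of the $U(c)$ is dense.

We show by induction that $f_1,\dots,f_L$ are irreducible. This is clear for $f_1$ and $f_2$, which are monic of degree one in $z_1$ and $z_2$. By Theorem \ref{thm:coord}(a), $f_{k+2}$ is irreducible unless it is divisible by $f_k$. In that case $f_k$ would divide $f_{k-2}f_{k+1}^{\,d}$, by Theorem \ref{thm:coord}(b). This is impossible: $f_{k-2}$ is non-zero and does not involve $z_k$, while $f_{k+1}$ is irreducible and involves $z_{k+1}$.

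The $f_k$ have different last variables, so they are pairwise coprime. The locus where two of them vanish has codimension at least 2, and deleting it does not affect the components of $U_n$.

Consider a point of $U_n$ where only $f_k$ vanishes; then $1\leq k\leq L-2$. There, by Theorem \ref{thm:coord}(b),
\begin{equation}\label{eq:wall}
f_{k+2}=-f_{k-2}\,(f_{k+1}/f_{k-1})^d.
\end{equation}
As $d$ is odd, $f_{k-2}f_{k-1}f_{k+1}f_{k+2}<0$. Since $\partial f_k/\partial z_k=f_{k-2}\neq0$, the point lies in the closures of exactly two sets $U(c)$, and their words differ by the move at $k$.

Conversely, suppose that the move at $k$ is allowed for $c$. Choose $z_1,\dots,z_{k+1}$ successively so that $f_k=0$, while $f_1,\dots,f_{k-1},f_{k+1}$ have the signs prescribed by $c$. For any $z_{k+2}$, Equation \eqref{eq:wall} gives $f_{k+2}$ its prescribed sign. The remaining variables can then be chosen to give the remaining signs. We obtain a point of $U_n$ in the closures of both sets.
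\end{proof}

\noindent\textbf{Step 2: changing the left lift.}
To $(p,q)\in S^3\times S^3$ attach the flag made of the point $([p\bi\bar p],q)$ and the horizontal line along which the ball rolls in the direction $p\bj\bar p$. This is a covering of the manifold of flags. Its deck group is $Q_8$, acting on $p$ from the right.

A flag belongs to two pencils: one can move its point along its line, or turn its line about its point. On the cover these motions multiply $p$ on the right by $e^{su/2}$, with $u=\bk$ and $u=\bi$ respectively. As $s$ runs over $[0,\pi]$, the flag goes once round the pencil, and its lift goes from $\tf$ to $\tf u$. (For $u=\bk$ this uses the fact that half a great circle has lifted monodromy 1.) Each other flag of the pencil is reached for exactly one $s\in(0,\pi)$. We call such a motion a \emph{step}.

Given a closed horizontal polygon and a lift $\tf_0$ of $\varphi_0$, a sequence of $2n$ alternating steps leads through lifts $\tf_1,\dots,\tf_n$ of its flags. The vectors $p\bi\bar p$ at these lifts form a left lift of the spherical polygon, and the values of $s$ are its angles $\delta_0,\theta_1,\dots,\delta_{n-1},\theta_n$. Hence $\tf_n=\tf_0\kappa$. Put
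\[
\omega:=e^{\pi\bk/4}e^{\pi\bi/4}=\tfrac12(1+\bi+\bj+\bk).
\]
Then $\omega^3=-1$, and conjugation by $\omega$ permutes $\bi,\bj,\bk$ cyclically.

\begin{lemma}\label{lem:spin}
If one left lift has the value $\kappa$, the spin is $\{\epsilon^{-1}\kappa\,\omega^{-n}\epsilon\,\omega^n\mid\epsilon\in Q_8\}$. For $3\mid n$ this is a conjugacy class. For $3\nmid n$ there are two such sets, each of four elements, one containing $1$ and the other $-1$.
\end{lemma}

\begin{proof}
Changing the left lift replaces $\tf_0$ by $\tf_0\epsilon$, with $\epsilon\in Q_8$. If two lifts differ by $\epsilon$ before a step, they differ by $e^{-\pi u/4}\epsilon\,e^{\pi u/4}$ after it. Indeed, if $\epsilon$ commutes with $u$, the two steps have the same $s$. If not, they have parameters $s$ and $\pi-s$, and
\[
\epsilon\,e^{(\pi-s)u/2}=e^{su/2}\epsilon u=e^{su/2}\,e^{-\pi u/4}\epsilon\,e^{\pi u/4}.
\]
After $2n$ steps the lifts differ by $\omega^{-n}\epsilon\,\omega^n$, which gives the formula. For $3\nmid n$, the map $\epsilon\mapsto\epsilon^{-1}\omega^{-n}\epsilon\,\omega^n$ induces a bijection of $Q_8/\pm1$. So each spin contains exactly one element from each pair $\pm\kappa$.
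\end{proof}

\noindent\textbf{Step 3: reading $\kappa$ from the word.}
For a binary word of any length, put
\[
\chi(c):=\bk^{c_1}\bi^{c_2}\bk^{c_3}\bi^{c_4}\cdots\in Q_8.
\]

\begin{lemma}\label{lem:chi}
On $\G\times U(c)$ one has $\kappa=\chi(c)$.
\end{lemma}

\begin{proof}
As $\G$ is connected, we may take the first factor to be the identity. Then $\varphi_0,\dots,\varphi_3$ are the flags of the standard chain. The set $O$ of flags opposite to $\varphi_0$ is the big Bruhat cell, homeomorphic to $\R^6$. Its preimage in the cover thus consists of eight sheets $\widetilde O\epsilon$, $\epsilon\in Q_8$, where $\widetilde O$ is the sheet containing $\tf_3$.

There are $L$ steps from $\tf_3$ to $\tf_{n-3}$, each starting and ending over $O$. In step $k=2j-7$, the point runs over the positive combinations of $\zeta_{j-1}$ and $\zeta_j$. In step $k=2j-6$, the line runs over the positive combinations of $\zeta_{j-1}\wedge\zeta_j$ and $\zeta_j\wedge\zeta_{j+1}$. (Both statements follow from the linearity of $\bv:\zeta_j^0\to\R^3$.)

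In either case exactly one flag of the pencil lies outside $O$, namely the zero of the pairing with $\zeta_0$, respectively with $\zeta_0\wedge\zeta_1$. The step passes this flag if and only if $f_{k-2}f_k<0$. If it does not, it stays in its sheet. If it does, it ends in the same sheet as the full turn $s=\pi$, so it goes from $\widetilde O\epsilon$ to $\widetilde O\epsilon u$. Therefore $\tf_{n-3}\in\widetilde O\chi(c)$.

By Lemma \ref{lem:close}, the last six steps are determined by $\tf_{n-3}$ and depend continuously on it. They end in the finite fiber over $\varphi_0$, so their endpoint depends only on the sheet. We may thus start them at $\tf_3\chi(c)$. They then follow the second half of the standard hexagon, all of whose steps have $s=\pi/2$. If $p_0$ is the first component of $\tf_0$, that of the endpoint is $p_0\omega^3\chi(c)\omega^3=p_0\chi(c)$.
\end{proof}

\noindent\textbf{Step 4: counting.}
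Call a word \emph{stuck} if it allows no move. A stuck word is determined by its first two letters, so there are four of each length $L\geq2$. The next lemma is proved in Appendix \ref{app:words}.

\begin{lemma}\label{lem:words}
Two non-stuck words of the same length $L$ are equivalent if and only if they have the same $\chi$. The set of values of $\chi$ on non-stuck words is $\{-1,\bi,\bj,\bk\}$ for $L=4$, is $Q_8\setminus\{1\}$ for $L=6$, and is $Q_8$ for even $L\geq8$.
\end{lemma}

For $n=6$, $U_6$ is a point. So $\cP_6$ is a single orbit, every hexagon is positive, and $\kappa=\omega^6=1$.

Let $n\geq7$. An element $\lambda\in T$ multiplies $(f_1,f_2)$ by
\[
(\lambda_0\lambda_4,\ \lambda_0\lambda_1\lambda_4\lambda_5)=(\lambda_5,\ \lambda_5\lambda_6).
\]
Hence a chain with $f_1f_2\neq0$ has a unique rescaling with $f_1=f_2=1$.

The group $T$ permutes the sets $\G\times U(c)$. By Lemma \ref{lem:walls}, the stuck words are those for which $U(c)$ is a whole component. So $T$ permutes these four components, transitively by the above, and they give one component $\cP_n^+$ of $\cP_n$. It consists of the polygons which have a chain with all $f_k>0$. For such a chain $m_0,m_1>0$ by \eqref{eq:twist}, so all $m_i>0$. Then \eqref{eq:twist} and the recursion \eqref{eq:propagate}, in both directions, show that $D_{i,j},E_{i,j}>0$ for $3\leq j-i\leq n-3$. Thus $\cP_n^+$ is the set of positive polygons. Its spin contains $\chi(0\cdots0)=1$. Normalizing $f_1=f_2=1$ gives an equivariant homeomorphism
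\begin{equation}\label{eq:pos}
\cP_n^+\cong\G\times\R_{>0}^{\,2n-14}.
\end{equation}
Since $K\backslash\G\cong\R^8$, part (a) follows from \eqref{eq:modK}.

By Lemmas \ref{lem:walls}, \ref{lem:chi} and \ref{lem:words}, the other components of $\cC_n$ are classified by $\kappa$. Their $T$-orbits are therefore classified by the spin, which is part (b). For $n=7$ all words are stuck. For $n\geq8$, part (c) follows from Lemma \ref{lem:spin} and the values of $\chi$ in Lemma \ref{lem:words}. \qed

\begin{remark}
For $n=9$ we find $4+7=11$ components of $U_9$. This set is the intersection of two opposite big cells in the real flag variety of type $\G$, and the number 11 agrees with the count of Rietsch; see \cite{MR}.
\end{remark}

\subsection{Theorem \ref{thm:main}}

Give $V$ the Euclidean norm $\|(\bv,y)\|^2=|\bv|^2+|y|^2$, and give $V^{\otimes n}$ the induced scalar product $\langle\ ,\ \rangle$. The involution $\sigma(\bv,y)=(\bv,-y)$ lies in $K$, and $g^t=\sigma g^{-1}\sigma$ for $g\in\G$. So $\G$ is closed under transposition, and $\G=K\exp\gp$, where $\gp$ is the 8-dimensional space of symmetric derivations.

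A vector $\tau\in V^{\otimes n}$ is \emph{minimal} if it has the least length in its $\G$-orbit. We use the following results of Richardson and Slodowy \cite{RS}. For (i)--(iii) see also \cite[Theorem 1.1 and \S1]{BL}; for (iv) see \cite[\S7]{RS}.
\begin{enumerate}
\item[(i)] $\tau$ is minimal if and only if $\langle Z\tau,\tau\rangle=0$ for all $Z\in\gp$.
\item[(ii)] An orbit is closed if and only if it contains a minimal vector. Its minimal vectors then form one $K$-orbit.
\item[(iii)] The closure of $\G\tau$ contains exactly one closed orbit. This orbit contains $\lim_{t\to\infty}\exp(tZ)\tau$ for some $Z\in\gp$.
\item[(iv)] The map sending $\tau$ to the $K$-orbit of minimal vectors in the closure of $\G\tau$ is continuous.
\end{enumerate}

For a polygon $P\in\cP_n$, choose $n$-periodic representatives $\zeta_i$, not necessarily forming a chain. By Lemma \ref{lem:prod}, $\zeta_{i-1}\zeta_{i+1}=\nu_i\zeta_i$ with $\nu_i\neq0$. Put
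\[
\tau(P):=\frac{\zeta_0\otimes\cdots\otimes\zeta_{n-1}}{\nu_0\cdots\nu_{n-1}}.
\]
Multiplying $\zeta_i$ by a scalar multiplies $\nu_{i-1}$ and $\nu_{i+1}$ by it and divides $\nu_i$ by it. So $\tau(P)$ is well defined, and $\tau$ is $\G$-equivariant.

\begin{lemma}\label{lem:tau}
The map $\tau$ is a homeomorphism of $\cP_n$ onto a closed subset of $V^{\otimes n}$. For $P=(\Gamma,q)$ one has $\|\tau(P)\|=2^{-n/2}/W(\Gamma)$, and $\tau(P)$ is minimal if and only if $\Gamma$ is balanced.
\end{lemma}

\begin{proof}
Take $\zeta_i=(\bv_i,\bv_iq_iq)$. Then $\|\zeta_i\|=\sqrt2$ and $|\nu_i|=2|\det(\bv_{i-1},\bv_i,\bv_{i+1})|$, which gives the norm. For $\varepsilon>0$, the conditions $\zeta_i\zeta_{i+1}=0$ and $W\geq\varepsilon$ define a compact subset of $Q^n$ contained in $\cP_n$. So $\tau$ is proper. Being continuous and injective, it is a closed embedding.

Elements of $\gp$ have the form $Z(\bv,y)=(S^ty,S\bv)$, with $S\in\operatorname{Hom}(\Im\HH,\HH)$. By the Clebsch--Gordan formula, this 12-dimensional $K$-module is the sum of irreducible modules of dimensions 8 and 4. The second consists of the maps $\bu\mapsto\bu a$, $a\in\HH$. Hence $\gp$ corresponds to its orthogonal complement. Now
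\[
\frac{\langle Z\tau,\tau\rangle}{\|\tau\|^2}=\sum_i(S\bv_i)\cdot(\bv_iq_iq)=\operatorname{tr}(S^tM),
\qquad M(\bu):=\sum_i(\bu\cdot\bv_i)\,\bv_iq_iq.
\]
By (i), $\tau(P)$ is minimal if and only if there is $a\in\HH$ with $M(\bu)=\bu a$ for all $\bu$. Summing $\bar\bu M(\bu)$ over $\bu=\bi,\bj,\bk$ shows that the only candidate is $a=\frac13\sum_iq_iq$. With this $a$, the condition is \eqref{eq:bal}.
\end{proof}

\begin{lemma}\label{lem:stable}
If the orbit of $P\in\cP_n$ is not closed, then $6\mid n$, and some vertex of $P$, or the line of some edge, recurs every six steps.
\end{lemma}

\begin{proof}
By (iii), $\exp(tZ)\tau(P)$ converges as $t\to\infty$ for some $Z\in\gp$, and $Z\neq0$. Decompose $\zeta_i$ into eigenvectors of $Z$. Let $h_i$ be the largest eigenvalue which occurs, and $\xi_i$ the corresponding component. Convergence implies $\sum h_i\leq0$.

Since $Z$ is a derivation, $\zeta_{i-1}\zeta_{i+1}=\nu_i\zeta_i$ implies $h_i\leq h_{i-1}+h_{i+1}$. The sum of these $n$ inequalities is $\sum h_i\geq0$. So all of them are equalities, and
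\[
h_i=r\cos(\pi i/3+\psi)\qquad\text{for some }r,\psi\in\R.
\]

Now $\xi_i=\lim_{t\to\infty}e^{-th_i}\exp(tZ)\zeta_i$. It follows that the $\xi_i$ are null and satisfy $\xi_i\xi_{i+1}=0$ and $\xi_{i-1}\xi_{i+1}=\nu_i\xi_i$. Thus they define a horizontal polygon. By Lemma \ref{lem:five}, the Gram matrix of $\xi_0,\dots,\xi_5$ has the form $\left(\begin{smallmatrix}0&B\\ B^t&0\end{smallmatrix}\right)$, with $B$ triangular and invertible. So these six vectors are independent. As $Z$ is traceless, its eigenvalues on $V$, with multiplicities, are $h_0,\dots,h_5$ and $0$.

Since $Z\neq0$ we have $r\neq0$. Hence $(h_i)$ has minimal period 6, and $6\mid n$. The least eigenvalue of $Z$ is negative, and equals $h_i$ for one residue $i$ mod 6 or for two adjacent ones. Its eigenspace has dimension 1 or 2 accordingly. By the definition of $h_i$, it contains $\zeta_i$ for all these $i$. It is the required vertex or line.
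\end{proof}

\noindent\textbf{Proof of Part (a).}
By Lemma \ref{lem:tau} and (iii), two polygons are weakly congruent if and only if their orbit closures contain the same closed orbit. This is an equivalence relation. By (ii), each class contains exactly one $K$-orbit of polygons with minimal $\tau$. By Lemma \ref{lem:tau} and \eqref{eq:modK}, this $K$-orbit is one balanced spherical polygon, up to rotation.

On each orbit closure $\|\tau\|$ attains its infimum, and it does so exactly at the minimal vectors. So the balanced polygon is the only one of maximal volume in the class.

The resulting bijection from weak congruence classes in $\cP_n$ to $\cB_n/\SO_3$ is continuous by (iv). Its inverse is induced by an inclusion, so it is continuous too. Finally, $\cD_n$ is open in $\cP_n$ and meets every $K$-orbit. So every spherical polygon occurring in a class comes from a dancing pair in that class, and $\cD_n\to\cP_n/\G$ is an open continuous surjection. Hence $\cM_n$ is homeomorphic to the quotient of $\cP_n$ by weak congruence.

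\medskip\noindent\textbf{Proof of Part (b).}
We saw that $\cP_6$ is a single orbit. For $6\nmid n$, all orbits are closed by Lemma \ref{lem:stable}. In general, a class with more than one orbit consists of non-closed orbits and one orbit in their closure. Lemma \ref{lem:stable} applies to the former, and its conclusion passes to limits.

\medskip\noindent\textbf{Proof of Parts (c) and (d).}
For (c), divide the homeomorphism $\cP_n\cong\G\times\cF_n$ of Theorem \ref{thm:frieze}(b) by $\G$ and by $K$, and use parts (a), (b) and \eqref{eq:modK}. For (d), a weak congruence class in $\cP_n$ is a union of connected orbit closures with a common orbit, so it is connected. The quotient map $\cP_n\to\cM_n$ therefore induces a bijection on components. \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor:conj}.}
The space $\cP_6$ is a single orbit, and so is $\cP_7=\cP_7^+\cong\G$, by \eqref{eq:pos}. The rest follows from Theorem \ref{thm:main}(a) and Example \ref{ex:oct}. \qed

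\appendix

\section{Binary words}\label{app:words}

We prove Lemma \ref{lem:words}. The moves come from transvections over $\mathbb F_2$ of the kind studied in \cite{SSVZ}, but a direct induction is short and also covers small $L$.

Moves preserve $\chi$, because $\bk\bi\bk=\bi$ and $\bi\bk\bi=\bk$. The values of $\chi$ on the four stuck words of length $L$ are as follows.
\[
\begin{array}{c|rrrrrr}
L\bmod 6&1&2&3&4&5&0\\ \hline
000000\cdots&1&1&1&1&1&1\\
110110\cdots&\bk&\bj&\bj&-\bk&1&1\\
101101\cdots&\bk&\bk&-1&-\bi&-\bi&1\\
011011\cdots&1&\bi&-\bj&-\bj&-\bi&1
\end{array}
\]

\subsection{$\chi$ separates the non-stuck classes}

We use induction on $L$. For $L=3$ the non-stuck classes are $\{100,001\}$ and $\{010,111\}$, with $\chi=\bk$ and $\chi=\bi$.

Let $L\geq4$. If the last allowed move in a word is at $k<L-2$, performing it makes the move at $k+1$ allowed. So every non-stuck class contains a word allowing the move at $L-2$. This move changes the last letter and the parity of $c_{L-3}+c_{L-2}+c_{L-1}$. Hence the class contains words $a0$ and $b1$, both allowing the move at $L-2$, such that $a$ and $b$ are not both stuck.

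Say that a class has \emph{type} $x\in\{0,1\}$ if it contains a word $ax$ with $a$ non-stuck. We have just seen that every non-stuck class has at least one type. By induction, two classes with the same $\chi$ and a common type coincide.

Suppose that two non-stuck classes have the same $\chi$ but no common type, the first having only type 0 and the second only type 1. The first contains a word $b1$ as above with $b$ stuck, so $b0$ is stuck. Likewise, the second contains a word $a0$ with $a1$ stuck. Let $u\in\{\bk,\bi\}$ be the quaternion attached to position $L$. Then $\chi(b)u=\chi(a)$, so
\[
\chi(a1)=\chi(a)u=-\chi(b)=-\chi(b0).
\]
By the table, two stuck words have opposite values only if $L\equiv3\pmod6$. Thus $L\geq9$.

Up to equivalence, the block $00$ commutes with both letters. Therefore
\[
111111111\sim010010010\sim0000\,01110\sim0000\,00100\sim000000001,
\]
and $0^{L-1}1\sim0^{L-9}1^9$. Now add the stuck word $b0$ to both sides, letter by letter mod 2. This does not change which moves are allowed, and it commutes with the moves. We find that $b1$ is equivalent to a word ending in 1 whose first $L-1$ letters are not stuck. So the first class has type 1, a contradiction.

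\subsection{The values of $\chi$}

Split a word of even length into pairs of letters. The pairs $00,01,11,10$ contribute the factors $1,\bi,\bj,\bk$.

For $L=4$, each of $1,-\bi,-\bj,-\bk$ is the value of exactly one word, which is stuck by the table. The other twelve words give $-1,\bi,\bj,\bk$.

For $L=6$, appending a pair to these twelve words gives every value except 1. A word with $\chi=1$ must begin with four letters of value $1,-\bi,-\bj$ or $-\bk$, and these determine its last pair. So there are only four such words, and they are the stuck ones.

For $L=8$, appending $00$ keeps the seven values, and appending $01$ to a non-stuck word of value $-\bi$ gives the value 1. For larger even $L$, append $00$ repeatedly. \qed

\end{document}
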